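# A short proof of the multifractal spectrum for superprocesses with stable branching in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mytnik and Wachtel on the spectrum of singularities of the density of the $(\alpha,1,\beta)$-superprocess, $0<\beta<\alpha-1$. The proof also covers the Hölder exponent $1$ and gives a single null set for all exponents.

## 1. Introduction, main results and discussion

Fix $\beta\in(0,1)$, $\alpha\in(1+\beta,2]$, $a\in\mathbb R$ and $b>0$, and put $\kappa:=1+\beta$. Let $p_s$ and $S_s$ be the transition density and the semigroup generated by $-(-\Delta)^{\alpha/2}$ on $\mathbb R$. Write $\mathcal M_{\rm f}$ for the space of finite measures on $\mathbb R$, and $|\nu|$ for the total mass of $\nu$. The *$(\alpha,1,\beta)$-superprocess* started from $\mu\in\mathcal M_{\rm f}$ is the càdlàg Markov process $X$ in $\mathcal M_{\rm f}$ such that, for bounded Borel $\varphi\ge0$,

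$$
\mathbf E\,e^{-\langle X_s,\varphi\rangle}=e^{-\langle\mu,u_s\rangle},\qquad
u_s=S_s\varphi+\int_0^sS_{s-v}\big(au_v-bu_v^{\kappa}\big)\,dv. \tag{1.1}
$$

We fix $\mu$ and $t>0$ throughout. Almost surely, $X_t$ has a continuous density. This is due to Mytnik and Perkins [15] for super-Brownian motion and to Fleischmann, Mytnik and Wachtel [8] in general. We denote the density by $X_t(x)$.

A function $f$ belongs to $C^\eta(x)$ if $|f(y)-P(y)|=O(|y-x|^\eta)$ near $x$ for some polynomial $P$ of degree at most $\lfloor\eta\rfloor$. Its *Hölder exponent* $H_f(x)$ is the supremum of such $\eta>0$, or $0$ if there is none. We write $H_X$ for the Hölder exponent of $X_t(\cdot)$ and set

$$
\eta_{\rm c}:=\frac{\alpha}{1+\beta}-1,\qquad
\bar\eta_{\rm c}:=\frac{1+\alpha}{1+\beta}-1,\qquad
D(\eta):=(1+\beta)(\eta-\eta_{\rm c}).
$$

Thus $0<\eta_{\rm c}<\bar\eta_{\rm c}<2$, and $D(\eta)=\kappa(1+\eta)-\alpha$ maps $[\eta_{\rm c},\bar\eta_{\rm c}]$ onto $[0,1]$.

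By [8], $\eta_{\rm c}$ is the optimal index of local Hölder continuity. By [9], $\bar\eta_{\rm c}$ is the exponent at a fixed point of positive density, provided that $\bar\eta_{\rm c}<1$. Mytnik and Wachtel [16] showed that $D$ is the spectrum between these two values. We prove their theorem in the following form.

**Theorem 1.1 (Multifractal spectrum).** *With probability one, for every $\eta\in[\eta_{\rm c},\bar\eta_{\rm c}]$ and every open $U\subset\mathbb R$ with $X_t(U)>0$, the set $\{x\in U:H_X(x)=\eta\}$ is nonempty and has Hausdorff dimension $(1+\beta)(\eta-\eta_{\rm c})$.*

The same estimates determine the exponent at a given point.

**Theorem 1.2 (Fixed points).** *For every $x\in\mathbb R$, $H_X(x)=\bar\eta_{\rm c}$ almost surely on $\{X_t(x)>0\}$.*

**Remark 1.3.** The main theorem of [16] is the dimension formula for each fixed $\eta\in[\eta_{\rm c},\bar\eta_{\rm c})\setminus\{1\}$. The later monograph [17] presents the same method for $\alpha=2$, and adds the right endpoint and Theorem 1.2 when $\bar\eta_{\rm c}\ne1$. It leaves open the case $\eta=1$ and the existence of a null set independent of $\eta$. Theorem 1.1 settles both questions.

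Spectra of this kind were found by Jaffard [12] for Lévy processes and by Balança [2] for linear fractional stable motion. Balança and Mytnik [3] used genealogical trees to study large local masses of stable super-Brownian motion. For the density, we know of no proof other than that of [16, 17].

We use three standard facts about $X$; see [7] and [14, Chapters 2 and 7]. Let $(\mathcal F_s)$ be the completed natural filtration. The positive constants $c$ and $C$ depend only on $\alpha,\beta,a,b,t,|\mu|$.

*First moments.* For bounded Borel $\varphi$ and $0<s\le t$,

$$
\mathbf E[\langle X_t,\varphi\rangle\mid\mathcal F_s]=e^{a(t-s)}\langle X_s,S_{t-s}\varphi\rangle,\qquad
\mathbf EX_s(dy)=e^{as}\mu*p_s(y)\,dy\le Cs^{-1/\alpha}dy. \tag{1.2}
$$

*Martingale representation.* All jumps of $X$ have the form $r\delta_y$. The point measure $\mathcal N$ of their times, sites and sizes has compensator $\varrho\,ds\,X_s(dy)\,r^{-2-\beta}dr$, with a constant $\varrho>0$. If $\tilde{\mathcal N}$ is the compensated measure and $\varphi\in C_c^\infty(\mathbb R)$, then

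$$
\langle X_t,\varphi\rangle=e^{at}\langle\mu,S_t\varphi\rangle+\int_{(0,t]\times\mathbb R\times\mathbb R_+}r\,e^{a(t-s)}S_{t-s}\varphi(y)\,\tilde{\mathcal N}(d(s,y,r)). \tag{1.3}
$$

The compensator does not charge the time $t$, so $X_t=X_{t-}$ almost surely.

*Cluster representation.* For constant $\varphi\equiv\lambda$, the solution of (1.1) is

$$
u_s\equiv\frac{e^{as}\lambda}{(1+(\sigma_s\lambda)^\beta)^{1/\beta}},\qquad
\sigma_s:=\Big(b\beta\int_0^se^{a\beta v}dv\Big)^{1/\beta}. \tag{1.4}
$$

This is bounded in $\lambda$, so the infinitely divisible random measure $X_s$ has no deterministic part and has a finite Lévy measure. Precisely, there is a kernel $R_s(z,d\nu)$ from $\mathbb R$ to $\mathcal M_{\rm f}\setminus\{0\}$, of total mass $e^{as}/\sigma_s$, such that

$$
u_s(z)=\int\big(1-e^{-\langle\nu,\varphi\rangle}\big)R_s(z,d\nu) \tag{1.5}
$$

for all bounded Borel $\varphi\ge0$; compare [11, Section 1]. Hence, given $\mathcal F_s$ with $s<t$, the measure $X_t$ is distributed as the sum of the points, called *clusters*, of a Poisson process with intensity $\int X_s(dz)R_{t-s}(z,\cdot)$.

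Our approach measures regularity by the distance of $X_t(\cdot)$ from affine functions on small intervals. This treats exponents below and above $1$ together. The upper bound for the dimension then follows by counting intervals, using one tail estimate for second differences. Moments of first differences were used in [15] and [8, Section 2.3], and the counting is Jaffard's argument for bounding a spectrum by Besov regularity; see [13].

The main simplification is in the lower bound. In [16], a singularity is traced back to a particular large jump, and the hardest part of the proof shows that other jumps rarely compensate it. We use clusters instead of jumps, and we never identify the cluster responsible. If $\nu$ is large in some seminorm, then $Y$ and $Y+\nu$ cannot both be small, whatever $Y$ is. This gives a large oscillation with conditional probability at least $1/e$. Martingale convergence turns that bound into an almost sure statement along infinitely many scales, which is enough.

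From [16] we keep the scaling, in which a mass $h^{1+\eta}$ appears about $h^\alpha$ before time $t$. We also keep the last step, which goes back to [12]: a ubiquity theorem gives positive Hausdorff measure, and the points of smaller exponent are then discarded. No lemma of [16] and no estimate of [8, 9] is used. Beyond the facts above, we quote a classical Tauberian theorem and the mass transference principle, and state each where it is applied.

## 2. Preliminaries

We write $B(x,h):=[x-h,x+h]$ and $\nabla_h^2f(x):=f(x+h)-2f(x)+f(x-h)$. The $d$-dimensional Hausdorff measure is $\mathcal H^d$; in particular, $\mathcal H^0$ is counting measure.

### 2.1. An estimate for the stable kernel

Recall that $p_s(y)=s^{-1/\alpha}p_1(s^{-1/\alpha}y)$. The function $p_1$ is smooth and even, with a strict maximum at $0$. Both $p_1$ and $p_1''$ are bounded and integrable, and $\int|y|p_1(y)\,dy<\infty$ because $\alpha>1$.

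**Lemma 2.1.** *For $0<h\le1$,*

$$
\int_0^ts^{-1/\alpha}\,\|\nabla_h^2p_{t-s}\|_\kappa^\kappa\,ds\le Ch^{\alpha-\beta}.
$$

*Proof.* We have $\|\nabla_h^2p_v\|_\kappa\le\min\{4\|p_v\|_\kappa,\,h^2\|p_v''\|_\kappa\}$. By scaling,

$$
\|\nabla_h^2p_v\|_\kappa^\kappa\le Cv^{-\beta/\alpha}\min\{1,(h^\alpha/v)^{2\kappa/\alpha}\}.
$$

Since $\beta<\alpha<\beta+2\kappa$, the integral of the right-hand side over $v\in(0,\infty)$ equals $Ch^{\alpha-\beta}$. This bounds the contribution of $s\ge t/2$. The range $s<t/2$ contributes at most $Ch^{2\kappa}\le Ch^{\alpha-\beta}$, because $s^{-1/\alpha}$ is integrable at $0$. ∎

### 2.2. A bound for stochastic integrals

The next inequality is of a type due to Giné and Marcus [10]; see also [1].

**Lemma 2.2.** *Let $g$ be a bounded Borel function on $(0,t]\times\mathbb R$, and let $Z:=\int r\,g(s,y)\,\tilde{\mathcal N}(d(s,y,r))$. For all $\lambda>0$,*

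$$
\mathbf P(|Z|>\lambda)\le CA\lambda^{-\kappa},\qquad\text{where } A:=\int_0^ts^{-1/\alpha}\|g(s,\cdot)\|_\kappa^\kappa\,ds.
$$

*Proof.* Write $Z=Z'+Z''$, where $Z'$ is the integral over $\{r|g|\le\lambda\}$. Integrating the compensator in $r$ and using (1.2), we get

$$
\mathbf E(Z')^2\le CA\lambda^{1-\beta},\qquad \mathbf E|Z''|\le CA\lambda^{-\beta}.
$$

Apply Chebyshev's inequality to $Z'$ and Markov's inequality to $Z''$, both at level $\lambda/2$. ∎

### 2.3. Oscillations and Hölder exponents

For a continuous function $f$, put

$$
\operatorname{osc}(x,h):=\inf_{\ell\ \text{affine}}\ \sup_{y\in B(x,h)}|f(y)-\ell(y)|.
$$

We call a ball $B(x,h)$ with $h\le1$ *$\eta$-rough* if $\operatorname{osc}(x,h)>h^\eta$. Such a ball is also $\eta'$-rough for all $\eta'\ge\eta$. The following is a form of the classical description of Hölder classes by local polynomial approximation [6, 13].

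**Lemma 2.3.** *Let $0<\eta<2$.*

(a) *If $H_f(x)<\eta$, then $B(x,2^{-n})$ is $\eta$-rough for infinitely many $n$.*

(b) *If $x$ lies in $\eta$-rough balls of arbitrarily small radius, then $H_f(x)\le\eta$.*

*Proof.* (a) Suppose that $\operatorname{osc}(x,2^{-n})\le2^{-n\eta}$ for large $n$, and take any $\gamma\in(0,\eta)\setminus\{1\}$. For large $n$ there are slopes $v_n$ with

$$
|f(y)-f(x)-v_n(y-x)|\le3\cdot2^{-n\gamma},\qquad y\in B(x,2^{-n}).
$$

Taking $y=x+2^{-n-1}$ gives $|v_{n+1}-v_n|=O(2^{n(1-\gamma)})$. Put $v:=0$ if $\gamma<1$, and $v:=\lim v_n$ if $\gamma>1$. In both cases $|v_n-v|=O(2^{n(1-\gamma)})$, and so $|f(y)-f(x)-v(y-x)|=O(|y-x|^\gamma)$. Hence $H_f(x)\ge\eta$.

(b) Suppose that $H_f(x)>\eta$. Dropping the terms of degree at least two from the approximating polynomial gives $\operatorname{osc}(x,2h)=o(h^\eta)$. If $x\in B(y,h)$, then $\operatorname{osc}(y,h)\le\operatorname{osc}(x,2h)$, so $B(y,h)$ is not $\eta$-rough for small $h$. ∎

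In the rest of the paper, oscillations and roughness refer to $f=X_t(\cdot)$.

## 3. Upper bound for the Hausdorff dimension

**Proposition 3.1.** *With probability one,*

$$
\mathcal H^{D(\eta)}\big(\{x\in\mathbb R:H_X(x)<\eta\}\big)=0\qquad\text{for all }\eta\in[\eta_{\rm c},2).
$$

We deduce this from one estimate, which is proved afterwards.

**Lemma 3.2.** *For $x\in\mathbb R$, $0<h\le1$ and $\lambda>0$,*

$$
\mathbf P\big(\operatorname{osc}(x,h)>\lambda\big)\le Ch^{\alpha-\beta}\lambda^{-\kappa}.
$$

*Proof of Proposition 3.1.* Fix a rational $\gamma\in(0,2)$ and an integer $L\ge1$. For $n\ge1$, select those balls $B(k2^{-n},2^{1-n})$, with $k\in\mathbb Z$ and $|k|\le L2^n$, whose oscillation exceeds $2^{-n\gamma}$. Let $N_n$ be their number. By Lemma 3.2,

$$
\mathbf EN_n\le CL\,2^{n(1-\alpha+\beta+\kappa\gamma)}=CL\,2^{nD(\gamma)}.
$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely, for all $\gamma$ and $L$, we have $N_n\le n^22^{nD(\gamma)}$ for large $n$.

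On this event, let $\eta\in[\eta_{\rm c},2)$ and $\gamma<\eta$. For $x\in[-L,L]$, the ball $B(x,2^{-n})$ is contained in $B(k2^{-n},2^{1-n})$, where $k2^{-n}$ is the grid point nearest to $x$. By Lemma 2.3(a), every $x\in[-L,L]$ with $H_X(x)<\gamma$ therefore lies in infinitely many selected balls. Since

$$
\sum_nN_n2^{-nD(\eta)}<\infty,
$$

these points form an $\mathcal H^{D(\eta)}$-null set. (When $D(\eta)=0$, only finitely many balls are selected and the set is empty.) Take the union over $L$ and rational $\gamma<\eta$. ∎

*Proof of Lemma 3.2.* We first show that

$$
\mathbf P\big(|\nabla_h^2X_t(x)|>\lambda\big)\le Ch^{\alpha-\beta}\lambda^{-\kappa}. \tag{3.1}
$$

Let $\chi_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and apply (1.3) to $\varphi:=\nabla_h^2\chi_\varepsilon(\cdot-x)$.

The deterministic term has absolute value at most $e^{at}|\mu|\,\|p_t''\|_\infty h^2$. If this exceeds $\lambda/2$, then $h^{\alpha-\beta}\lambda^{-\kappa}\ge(h^2/\lambda)^\kappa\ge c$ and (3.1) is trivial. Otherwise, use Young's inequality $\|S_v\varphi\|_\kappa\le\|\nabla_h^2p_v\|_\kappa$ together with Lemmas 2.2 and 2.1 to get

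$$
\mathbf P\big(|\langle X_t,\varphi\rangle|>\lambda\big)\le Ch^{\alpha-\beta}\lambda^{-\kappa},
$$

uniformly in $\varepsilon$. By continuity of the density, $\langle X_t,\varphi\rangle\to\nabla_h^2X_t(x)$ as $\varepsilon\to0$. Fatou's lemma gives (3.1).

Now let $f_j$ be the piecewise linear interpolant of $X_t(\cdot)$ for the partition of $B(x,h)$ into $2^j$ equal intervals. Then $f_0$ is affine, $f_j\to X_t(\cdot)$ uniformly on $B(x,h)$, and

$$
\|f_{j+1}-f_j\|_\infty=\tfrac12\max_y|\nabla^2_{h2^{-j}}X_t(y)|,
$$

where $y$ runs over the $2^j$ midpoints. If $\operatorname{osc}(x,h)>\lambda$, this maximum must exceed $\lambda(j+1)^{-2}$ for some $j\ge0$. By (3.1),

$$
\mathbf P\big(\operatorname{osc}(x,h)>\lambda\big)\le Ch^{\alpha-\beta}\lambda^{-\kappa}\sum_{j\ge0}(j+1)^{2\kappa}\,2^{j(1+\beta-\alpha)}.
$$

The series converges because $\alpha>1+\beta$. ∎

## 4. Lower bound for the Hausdorff dimension

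Let $G$ be the open set $\{x:X_t(x)>0\}$.

**Proposition 4.1.** *With probability one, for every nonempty bounded open interval $I\subset G$,*

$$
\mathcal H^{D(\eta)}\big(\{x\in I:H_X(x)\le\eta\}\big)>0\qquad\text{for all }\eta\in[\eta_{\rm c},\bar\eta_{\rm c}].
$$

*Proof of Theorem 1.1.* Work on the event where Propositions 3.1 and 4.1 both hold. If $U$ is open and $X_t(U)>0$, then $U\cap G$ contains an open interval. By the two propositions, $\{x\in U:H_X(x)=\eta\}$ has positive $\mathcal H^{D(\eta)}$-measure. So it is nonempty and has dimension at least $D(\eta)$. It is also contained in $\{H_X<\eta'\}$ for every $\eta'\in(\eta,2)$, so its dimension is at most $D(\eta')$. Let $\eta'\downarrow\eta$. ∎

To prove Proposition 4.1, we look for rough balls near one fixed point $x$. Section 4.1 shows that there is enough mass near $x$ shortly before time $t$. Section 4.2 estimates the rate at which this mass produces large clusters. Section 4.3 passes from large clusters to rough balls, and Section 4.4 from rough balls to Hausdorff measure.

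### 4.1. Mass near a point shortly before time $t$

Fix $x\in\mathbb R$ and $d\in(0,1)$, and put

$$
h_n:=2^{-n},\qquad s_n:=t-h_n^\alpha,\qquad J_n:=B(x,h_n^d).
$$

We consider only $n$ so large that $s_n\ge t/2$.

Since $X_t=X_{t-}$ almost surely, $X_t$ is measurable with respect to $\bigvee_n\mathcal F_{s_n}$. Consequently, if $Y_n\ge0$ are measurable functions of $X_t$, then

$$
\liminf_n\mathbf E[Y_n\mid\mathcal F_{s_n}]\ge\liminf_nY_n\qquad\text{a.s.} \tag{4.1}
$$

This is a version of Hunt's lemma. To check it, apply Lévy's martingale convergence theorem to $\min\{m,\inf_{n\ge m}Y_n\}$ and let $m\to\infty$.

**Lemma 4.2.** *Almost surely, $\liminf_nh_n^{-d}X_{s_n}(J_n)\ge2X_t(x)$.*

*Proof.* By (1.2),

$$
\mathbf E[X_t(J_n)\mid\mathcal F_{s_n}]\le e^{ah_n^\alpha}\big(X_{s_n}(J_n)+\xi_n\big),\qquad
\xi_n:=\int_{J_n^c}S_{h_n^\alpha}1_{J_n}\,dX_{s_n}.
$$

The set $\{z\notin J_n:z+v\in J_n\}$ has Lebesgue measure at most $|v|$. Using (1.2) again,

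$$
\mathbf E\xi_n\le C\int_{J_n^c}S_{h_n^\alpha}1_{J_n}(z)\,dz\le C\int|v|\,p_{h_n^\alpha}(v)\,dv\le Ch_n.
$$

As $d<1$, the series $\sum_nh_n^{-d}\xi_n$ has finite mean, so $h_n^{-d}\xi_n\to0$ almost surely. Now apply (4.1) to $Y_n:=h_n^{-d}X_t(J_n)$, which converges to $2X_t(x)$. ∎

### 4.2. Intensity of large clusters

The function $p_1$ is not affine on $[-1,1]$. We can therefore fix a continuous function $\psi$, supported in $[-1,1]$, with

$$
|\psi|\le1,\qquad\int\psi(y)\,dy=\int y\psi(y)\,dy=0,\qquad 2\theta:=\int\psi(y)p_1(y)\,dy>0.
$$

Put $\psi_{z,h}(y):=\psi((y-z)/h)$. Scaling and the two vanishing moments give

$$
S_{h^\alpha}\psi_{z,h}(z)=2\theta,\qquad|\langle X_t,\psi_{z,h}\rangle|\le2h\operatorname{osc}(z,h). \tag{4.2}
$$

**Lemma 4.3.** *For $z\in\mathbb R$, $0<h\le1$ and $r\ge h^{\alpha/\beta}$,*

$$
R_{h^\alpha}\big(z,\{\nu:\langle\nu,\psi_{z,h}\rangle>r\}\big)\ge c\,h^\alpha r^{-\kappa}.
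$$

*Proof.* Write $\tau:=h^\alpha$ and $R:=R_\tau(z,\cdot)$. We combine two familiar properties of a cluster: its total mass has a tail of index $\kappa$, and, given the total mass, its mean profile is the transition density.

*Total mass.* By (1.4) and (1.5), under the normalized measure $R$ the variable $W:=|\nu|/\sigma_\tau$ has Laplace transform

$$
1-\lambda(1+\lambda^\beta)^{-1/\beta}=1-\lambda+\beta^{-1}\lambda^{\kappa}+o(\lambda^{\kappa}),\qquad\lambda\downarrow0.
$$

In particular, its law depends only on $\beta$. The Tauberian theorem [5, Theorem 8.1.6] states that a nonnegative variable with such an expansion, $1<\kappa<2$, has a tail asymptotic to a positive multiple of $w^{-\kappa}$. Since $c\tau\le\sigma_\tau^\beta\le C\tau$, it follows that

$$
R(|\nu|>m)\ge c\,\sigma_\tau^{-1}(m/\sigma_\tau)^{-\kappa}\ge c\,\tau m^{-\kappa},\qquad m\ge\tau^{1/\beta}. \tag{4.3}
$$

*Mean profile.* Let $\lambda>0$, let $\varphi\ge0$ be bounded and Borel, and let $u^\varepsilon$ solve (1.1) with initial value $\lambda+\varepsilon\varphi$. By (1.5), as $\varepsilon\downarrow0$,

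$$
\frac{u^\varepsilon_s(y)-u^0_s(y)}{\varepsilon}\ \longrightarrow\ w_s(y):=\int\langle\nu,\varphi\rangle e^{-\lambda|\nu|}R_s(y,d\nu).
$$

The quotients are bounded by $\|\varphi\|_\infty\int|\nu|R_s(y,d\nu)=\|\varphi\|_\infty e^{as}$. Dominated convergence in (1.1) gives

$$
w_s=S_s\varphi+\int_0^sq(v)\,S_{s-v}w_v\,dv,\qquad q(v):=a-b\kappa(u_v^0)^\beta,
$$

where $q(v)$ is constant in space by (1.4). By Gronwall's lemma, $w_s=\exp(\int_0^sq)\,S_s\varphi$. Comparing with the case $\varphi\equiv1$, we find

$$
\int\langle\nu,\varphi\rangle e^{-\lambda|\nu|}R(d\nu)=S_\tau\varphi(z)\int|\nu|e^{-\lambda|\nu|}R(d\nu).
$$

By uniqueness of Laplace transforms, $e^{-\lambda|\nu|}$ may be replaced here by any nonnegative Borel function of $|\nu|$. Thus, for $m>0$,

$$
\int_{\{|\nu|>m\}}\frac{\langle\nu,\varphi\rangle}{|\nu|}\,R(d\nu)=S_\tau\varphi(z)\,R(|\nu|>m). \tag{4.4}
$$

By linearity, (4.4) also holds for signed $\varphi$.

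*Conclusion.* Take $\varphi=\psi_{z,h}$ and $m=r/\theta\ge r$. The integrand in (4.4) is at most $1$, and it is at most $\theta$ unless $\langle\nu,\psi_{z,h}\rangle>r$. By (4.2),

$$
2\theta\,R(|\nu|>m)\le\theta\,R(|\nu|>m)+R\big(\langle\nu,\psi_{z,h}\rangle>r\big).
$$

The lemma now follows from (4.3). ∎

### 4.3. From large clusters to rough balls

The next lemma takes the place of the analysis of compensation in [16]. It is an elementary instance of the known principle that large points of a Poisson process control seminorms of their sum; compare Rosiński and Samorodnitsky [18].

**Lemma 4.4.** *Let $Y$ be the sum of the points of a Poisson process on $\mathcal M_{\rm f}$ with finite intensity $\Pi$. Let $\|\cdot\|$ be a seminorm on finite signed measures that is measurable on $\mathcal M_{\rm f}$. If $\Pi(\|\nu\|>2r)\ge1$, then $\mathbf P(\|Y\|>r)\ge1/e$.*

*Proof.* Write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ is a probability measure carried by $\{\|\nu\|>2r\}$ and $\Pi_2\ge0$. Then $Y$ has the law of $Y'+\nu_1+\dots+\nu_N$. Here $Y'$ is the Poisson sum with intensity $\Pi_2$, the $\nu_i$ have law $\Pi_1$, $N$ is Poisson with mean $1$, and all are independent.

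Since $\|\nu_1\|>2r$, at least one of $\|Y'\|$ and $\|Y'+\nu_1\|$ exceeds $r$. Keeping only the cases $N=0$ and $N=1$, we get

$$
\mathbf P(\|Y\|>r)\ge e^{-1}\mathbf P(\|Y'\|>r)+e^{-1}\mathbf P(\|Y'+\nu_1\|>r)\ge e^{-1}.\qquad∎
$$

**Lemma 4.5.** *Let $x\in\mathbb R$, $\gamma\in(\eta_{\rm c},\bar\eta_{\rm c})$ and $0<d<D(\gamma)$. Almost surely on $\{X_t(x)>0\}$,*

$$
\text{for infinitely many }n\text{ there is a }\gamma\text{-rough ball }B(y,h_n)\text{ with }|y-x|\le h_n^d. \tag{4.5}
$$

*Proof.* Note that $d<1$, so Section 4.1 applies. Define

$$
\|\nu\|_n:=\sup_{y\in J_n}|\langle\nu,\psi_{y,h_n}\rangle|,\qquad A_n:=\{\|X_t\|_n>2h_n^{1+\gamma}\}.
$$

The seminorm is measurable because $\psi$ is continuous. By (4.2), it suffices to show that $A_n$ occurs infinitely often.

Given $\mathcal F_{s_n}$, the measure $X_t$ is distributed as a Poisson sum with intensity $\Pi_n:=\int X_{s_n}(dz)R_{h_n^\alpha}(z,\cdot)$. Since $1+\gamma<(1+\alpha)/(1+\beta)<\alpha/\beta$, Lemma 4.3 applies with $r=4h_n^{1+\gamma}$. Integrating its bound over $z\in J_n$ gives

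$$
\Pi_n\big(\|\nu\|_n>4h_n^{1+\gamma}\big)\ge c\,X_{s_n}(J_n)\,h_n^{\alpha-\kappa(1+\gamma)}=c\,X_{s_n}(J_n)\,h_n^{-D(\gamma)}.
$$

By Lemma 4.2 and $d<D(\gamma)$, the right-hand side tends to infinity almost surely on $\{X_t(x)>0\}$. On that event, Lemma 4.4 gives

$$
\mathbf P(A_n\mid\mathcal F_{s_n})\ge1/e\qquad\text{for all large }n.
$$

On the other hand, (4.1) with $Y_n=1_{A_n^c}$ shows that $\mathbf P(A_n\mid\mathcal F_{s_n})\to0$ almost surely on the event that only finitely many $A_n$ occur. The two events are therefore disjoint up to a null set. ∎

### 4.4. Proofs of Proposition 4.1 and Theorem 1.2

We need the mass transference principle of Beresnevich and Velani [4, Theorem 2], on the line and for power gauges. This deterministic result plays the role that Jaffard's ubiquity theorem [12] plays in [16].

**Mass transference principle.** *Let $0<d<1$, and let $B(y_i,r_i)$ be a sequence of balls with $r_i\to0$. Suppose that Lebesgue-almost every point of $\mathbb R$ lies in $\limsup_iB(y_i,r_i^d)$. Then $\mathcal H^d(I\cap\limsup_iB(y_i,r_i))=\infty$ for every nonempty open interval $I$.*

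For a given $I$, it is enough to check the hypothesis at almost every point of $I$. Indeed, for each $j$ we may add finitely many balls of radius $2^{-j}$ that are centred in $[-j,j]\setminus I$ and cover this set. Each point of $I$ lies in only finitely many of the added balls.

Call a point $x$ *good* if (4.5) holds for all rational $\gamma\in(\eta_{\rm c},\bar\eta_{\rm c})$ and all rational $d\in(0,D(\gamma))$. Then

$$
H_X(x)\le\bar\eta_{\rm c}\qquad\text{at every good point }x. \tag{4.6}
$$

To see this, take $y$ as in (4.5). The ball $B(y,h_n^d)$ contains $x$, and its oscillation exceeds $h_n^\gamma$, so it is $(\gamma/d)$-rough. Lemma 2.3(b) gives $H_X(x)\le\gamma/d$ whenever $\gamma/d<2$. Let $\gamma\uparrow\bar\eta_{\rm c}$ and $d\uparrow1$.

*Proof of Proposition 4.1.* Since $\operatorname{osc}(y,h)$ is continuous in $y$, condition (4.5) is jointly measurable in $x$ and the sample point. By Lemma 4.5 and Fubini's theorem, with probability one Lebesgue-almost every point of $G$ is good. Fix such a realization and an interval $I$ as in the proposition. The rest of the proof is deterministic, so the null set depends on neither $\eta$ nor $I$.

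*Case $\eta=\bar\eta_{\rm c}$.* Here $D(\eta)=1$, and the claim follows from (4.6).

*Case $\eta_{\rm c}<\eta<\bar\eta_{\rm c}$.* Put $d:=D(\eta)$ and choose rationals $\gamma_j\downarrow\eta$ in $(\eta,\bar\eta_{\rm c})$. For each $j$, consider the $\gamma_j$-rough balls $B(y,h)$ with $h\le2^{-j}$. Apply (4.5) with $\gamma_j$ and a rational exponent in $(d,D(\gamma_j))$. It shows that the corresponding open intervals $(y-h^d,y+h^d)$ cover all good points.

We can therefore choose a finite family $\mathcal B_j$ of these balls whose enlargements $B(y,h^d)$ cover $I$ up to a set of Lebesgue measure at most $2^{-j}$. List the members of $\mathcal B_1,\mathcal B_2,\dots$ in one sequence $B(y_i,r_i)$. Then $r_i\to0$. By the Borel–Cantelli lemma, almost every point of $I$ lies in $\limsup_iB(y_i,r_i^d)$. The mass transference principle gives

$$
\mathcal H^d\Big(I\cap\limsup_iB(y_i,r_i)\Big)=\infty.
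$$

A point $x$ of this set lies in a ball of $\mathcal B_j$ for infinitely many $j$. For each fixed $k$, these balls are $\gamma_k$-rough once $j\ge k$. By Lemma 2.3(b), $H_X(x)\le\gamma_k$ for all $k$, that is, $H_X(x)\le\eta$.

*Case $\eta=\eta_{\rm c}$.* Here $D(\eta)=0$, so we need only one point. Choose rationals $\gamma_j\downarrow\eta_{\rm c}$ in $(\eta_{\rm c},\bar\eta_{\rm c})$. Every open subinterval of $I$ contains a good point, and hence contains arbitrarily small $\gamma_j$-rough balls. So we can choose closed balls $I\supset B_1\supset B_2\supset\cdots$ such that $B_j$ is $\gamma_j$-rough and has radius at most $2^{-j}$. By Lemma 2.3(b), their common point $x$ satisfies $H_X(x)\le\eta_{\rm c}$. ∎

*Proof of Theorem 1.2.* By Lemma 4.5, the fixed point $x$ is almost surely good on $\{X_t(x)>0\}$, so (4.6) gives $H_X(x)\le\bar\eta_{\rm c}$ there.

For $0<\gamma<\bar\eta_{\rm c}$, Lemma 3.2 and the identity $\alpha-\beta=\kappa\bar\eta_{\rm c}$ give

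$$
\mathbf P\big(B(x,2^{-n})\text{ is }\gamma\text{-rough}\big)\le C\,2^{-n\kappa(\bar\eta_{\rm c}-\gamma)}.
$$

By the Borel–Cantelli lemma and Lemma 2.3(a), $H_X(x)\ge\gamma$ almost surely. Let $\gamma\uparrow\bar\eta_{\rm c}$ along a sequence. ∎

## References

[1] Balan, R. M. (2013). SPDEs with $\alpha$-stable Lévy noise: a random field approach. arXiv:1303.5978.

[2] Balança, P. (2014). Fine regularity of Lévy processes and linear (multi)fractional stable motion. *Electron. J. Probab.* **19**. arXiv:1302.3140.

[3] Balança, P. and Mytnik, L. (2016). Singularities of stable super-Brownian motion. arXiv:1608.00792.

[4] Beresnevich, V. and Velani, S. (2006). A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures. *Ann. of Math.* **164** 971–992.

[5] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

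[6] Campanato, S. (1964). Proprietà di una famiglia di spazi funzionali. *Ann. Scuola Norm. Sup. Pisa* **18** 137–160.

[7] Dawson, D. A. (1993). Measure-valued Markov processes. In *École d'Été de Probabilités de Saint-Flour XXI.* Lecture Notes in Math. **1541**. Springer.

[8] Fleischmann, K., Mytnik, L. and Wachtel, V. (2010). Optimal local Hölder index for density states of superprocesses with $(1+\beta)$-branching mechanism. *Ann. Probab.* **38** 1180–1220.

[9] Fleischmann, K., Mytnik, L. and Wachtel, V. (2011). Hölder index at a given point for density states of super-$\alpha$-stable motion of index $1+\beta$. *J. Theoret. Probab.* **24** 66–92.

[10] Giné, E. and Marcus, M. B. (1983). The central limit theorem for stochastic integrals with respect to Lévy processes. *Ann. Probab.* **11** 58–77.

[11] Hughes, T. (2020). The density of the $(\alpha,\beta)$-superprocess and singular solutions to a fractional non-linear PDE. arXiv:2002.09742.

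[12] Jaffard, S. (1999). The multifractal nature of Lévy processes. *Probab. Theory Related Fields* **114** 207–227.

[13] Jaffard, S. (2004). Wavelet techniques in multifractal analysis. In *Fractal Geometry and Applications: A Jubilee of Benoît Mandelbrot.* Proc. Sympos. Pure Math. **72**, Part 2. Amer. Math. Soc.

[14] Li, Z. (2011). *Measure-Valued Branching Markov Processes.* Springer.

[15] Mytnik, L. and Perkins, E. (2003). Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. *Ann. Probab.* **31** 1413–1440.

[16] Mytnik, L. and Wachtel, V. (2015). Multifractal analysis of superprocesses with stable branching in dimension one. *Ann. Probab.* **43** 2763–2809. arXiv:1212.0340.

[17] Mytnik, L. and Wachtel, V. (2016). *Regularity and Irregularity of Superprocesses with $(1+\beta)$-stable Branching Mechanism.* SpringerBriefs in Probability and Mathematical Statistics. Springer. arXiv:1508.02081.

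[18] Rosiński, J. and Samorodnitsky, G. (1993). Distributions of subadditive functionals of sample paths of infinitely divisible processes. *Ann. Probab.* **21** 996–1014.
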